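\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\GammaN}{\Gamma_{\textup{N}}}
\newcommand{\GammaD}{\Gamma_{\textup{D}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
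\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extreme elastic inclusions in an unknown background]{Direct reconstruction of extreme elastic inclusions\\ in an unknown background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of finding cavities and rigid inclusions in an isotropic elastic body from static measurements on a part of its boundary. The Lam\'e parameters of the surrounding material are unknown everywhere, and are merely bounded, measurable, and strongly convex.

In the plane, we give an explicit reconstruction formula that uses no information about the material. The reconstructed set always contains the inclusions, and it equals them for all amplitudes of the heterogeneity outside a set of zero logarithmic capacity. We also show that the planar outer monotonicity test never misses a cavity or a rigid inclusion. In every dimension, we prove that no bounded isotropic coating can cloak such an inclusion. The results rest on a Weyl-type bound for the singular values of the exponentially conjugated Neumann-to-Dirichlet map, with a constant that is independent of the Lam\'e parameters.
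\end{abstract}

\maketitle

\noindent Keywords: linear elasticity, inclusion detection, unknown background, monotonicity method, cloaking.

\smallskip
\noindent 2020 Mathematics Subject Classification: 35R30, 35R05, 74B05, 47B06.

\tableofcontents

\section{Introduction}

This paper concerns the reconstruction of cavities and rigid inclusions, together called \emph{extreme inclusions}, from the Neumann-to-Dirichlet (ND) map of an isotropic elastic body. The usual methods compare the measurements with a model of the undamaged body. Our question is whether the inclusions can be found when no such model is available, and the material is as rough as the forward problem permits.

For a known background the theory is well developed; see \cite{MR04,MR09} for uniqueness and stability, and \cite{Ikehata} for the probe method. The monotonicity method~\cite{HU} was brought to elasticity in \cite{EH}. Eberle-Blick, Garde, and Hyv\"onen~\cite{EGH} extended it to inclusions with positive, negative, and extreme parts, and their work is our starting point. They require a known background with the unique continuation property, which is available for a Lipschitz shear modulus~\cite{LNUW}, and a definite sign of the perturbation near its outer boundary. In \cite{GHP} the first Lam\'e parameter is arbitrary, but the background shear modulus is a known constant and the sign condition on its perturbation remains.

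When the surrounding medium is unknown, one may try to determine it as well. Smooth Lam\'e parameters are determined by full boundary data in two dimensions~\cite{IY} and, as shown recently, in three dimensions~\cite{OAIelastic,DD}. For scalar equations, obstacles in unknown media are studied in, e.g., \cite{KP,Oksanen,LLO}. Measurable leading coefficients are another matter. The planar conductivity equation can be treated by quasiconformal methods~\cite{AP,ALP,Harrach}, but these have no known counterpart for the Lam\'e system, and in three dimensions even scalar uniqueness fails~\cite{OAIrough}. We know of no earlier result that locates, or even detects, a cavity in an elastic body whose shear modulus is unknown and merely measurable.

We bypass the determination of the material. Conjugating the ND map $\Lambda$ by $\e^{\tau\varphi}$ preserves its eigenvalues, but creates exponentially large singular values, whose logarithms have a sum of order $\tau^d$. We show that each point of material contributes at most $c_d\abs{\nabla\varphi}^d$ to the leading coefficient, \emph{whatever its Lam\'e parameters are}, while the extreme inclusions contribute nothing (Theorem~\ref{thm:weyl}). It follows that extreme inclusions cannot be cloaked in any dimension (Theorem~\ref{thm:cloak}). In the plane, the missing contribution can be localized with harmonic weights. This gives our main result, Theorem~\ref{thm:main}: a formula for the extreme inclusions in which the Lam\'e parameters do not appear. It always gives a superset of the inclusions, and it is exact for generic measurable media. We also remove the assumptions on the material from the converse monotonicity test of \cite{EGH}, as far as planar extreme inclusions are concerned (Theorem~\ref{thm:mono}).

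Several ingredients have precedents. Determinants were used in \cite{LW} to count solutions of equations with measurable coefficients, with constants depending on the ellipticity ratio. The relation between widths of holomorphic functions and capacity is classical~\cite{Widom}. Regularized determinants are standard in non-self-adjoint spectral theory~\cite{HS}, and the integral in Lemma~\ref{lemma:ronkin} is a Ronkin function~\cite{PR}, which is applied to exponentially conjugated lattice operators in \cite{WSW}. The weighted inverses in Section~\ref{sec:lower} come from complex geometrical optics~\cite{SU,Hahner}.

Section~\ref{sec:forward} sets up the forward problem. The results valid in all dimensions are stated in Section~\ref{sec:detect}, and the planar results in Section~\ref{sec:recon}. Sections~\ref{sec:phi}, \ref{sec:sampling}, \ref{sec:lower}, and~\ref{sec:local} develop the tools, and the theorems are proved in Sections~\ref{sec:weylproof}, \ref{sec:cloakproof}, \ref{sec:mainproof}, and~\ref{sec:monoproof}.

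\subsection{Remarks on notation}

Function spaces are complex, and we do not indicate in their notation that the functions are $\C^d$-valued. The antidual of $\cH$ is $\cH^*$, and $\widehat{\nabla}$ is the symmetric gradient. Inequalities between self-adjoint operators refer to their quadratic forms.

The singular values of a compact operator $T$ are $\sigma_1(T)\geq\sigma_2(T)\geq\dots$, and $n(r;T)$ is the number of them exceeding $r$. We set
\begin{equation*}
	\Phi(T) = \sum_{n}\max\{\log\sigma_n(T),0\} = \int_1^\infty n(r;T)\,\frac{\di r}{r}.
\end{equation*}
The large parameter $\tau\geq 2$ is an integer. For a real function $\varphi$ we abbreviate
\begin{equation*}
	T_\varphi = \e^{\tau\varphi}T\e^{-\tau\varphi}.
\end{equation*}
Generic positive constants $K$ and $c$ are independent of $\tau$, but may depend on $\varphi$.

\section{Forward problem with measurable coefficients} \label{sec:forward}

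Let $\Omega\subset\R^d$, $d\geq 2$, be a bounded Lipschitz domain such that $\R^d\setminus\overline{\Omega}$ is connected. Let $\partial\Omega = \overline{\GammaD}\cup\overline{\GammaN}$, where $\GammaD$ and $\GammaN$ are disjoint, non-empty, and relatively open. The body is clamped on $\GammaD$, and measurements are made on an arbitrary non-empty relatively open set $\Gamma\subseteq\GammaN$. Let
\begin{equation*}
	\cA = \{\, F\Subset\Omega : F \text{ is the closure of a Lipschitz open set and } \Omega\setminus F \text{ is connected}\,\},
\end{equation*}
the empty set included. The extreme inclusions form a set $C = C_0\cup C_\infty\in\cA$. Each component of $C$ belongs either to the cavities $C_0$ (called perfectly elastic in \cite{EGH}) or to the rigid part $C_\infty$.

\begin{definition}
	A pair $(\lambda,\mu)$ of bounded measurable functions on $\Omega$ is \emph{admissible} if $\re\mu$ and $\re(d\lambda+2\mu)$ have positive essential infima.
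\end{definition}

For real pairs this is the usual strong convexity. Complex pairs are needed in Section~\ref{sec:mainproof}. For $F\in\cA$, let $\cH_F = \{\, v\in H^1(\Omega\setminus F) : v|_{\GammaD}=0\,\}$. Let $\cH$ consist of those $v\in\cH_C$ that agree with an infinitesimal rigid motion on the boundary of each component of $C_\infty$. By Korn's inequality,
\begin{equation*}
	a(u,v) = \int_{\Omega\setminus C}\lambda(\nabla\cdot u)(\nabla\cdot\overline{v}) + 2\mu\,\widehat{\nabla}u:\widehat{\nabla}\overline{v}\,\di x
\end{equation*}
is coercive on $\cH_C$. The Green operator $G\colon\cH^*\to\cH$ is defined by $a(Gf,v) = \inner{f,v}$ for all $v\in\cH$. With $\gamma$ denoting the trace on $\Gamma$, the local ND map is the compact operator
\begin{equation*}
	\Lambda = \Lambda(\lambda,\mu) = \gamma G\gamma^*\colon L^2(\Gamma)\to L^2(\Gamma).
\end{equation*}

Throughout, $(\lambda_0,\mu_0)$ is an arbitrary \emph{constant real} admissible pair, and $P_0 = -\mu_0\Delta-(\lambda_0+\mu_0)\nabla\nabla\cdot{}$. As in \cite{EGH}, $\Lambda_F^\emptyset$ and $\Lambda_\emptyset^F$ are the ND maps for $(\lambda_0,\mu_0)$ when $F\in\cA$ is, respectively, a cavity and a rigid inclusion. For $F=\emptyset$ we write $\Lambda_0$, and $G_0$ for the Green operator.

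\section{Detection of extreme inclusions} \label{sec:detect}

Let $c_d = (2\pi)^{1-d}\omega_{d-1}$, where $\omega_{d-1}$ is the volume of the unit ball in $\R^{d-1}$. In particular, $c_2 = 1/\pi$.

\begin{definition} \label{def:deficit}
	The \emph{deficit} of $\Lambda$ at a real function $\varphi\in C^1(\R^d)$ is
	\begin{equation*}
		\cD(\varphi) = \int_\Omega\abs{\nabla\varphi}^d\,\di x - \frac{1}{c_d}\limsup_{\tau\to\infty}\frac{\Phi(\e^{\tau\varphi}\Lambda\e^{-\tau\varphi})}{\tau^d}.
	\end{equation*}
\end{definition}

The deficit is computed from $\Omega$ and $\Lambda$ alone.

\begin{theorem} \label{thm:weyl}
	For every admissible pair $(\lambda,\mu)$ and every real $\varphi\in C^1(\R^d)$,
	\begin{equation*}
		\int_C\abs{\nabla\varphi}^d\,\di x\leq\cD(\varphi).
	\end{equation*}
\end{theorem}
\begin{proof}
	See Section~\ref{sec:weylproof}.
\end{proof}

For instance, $\abs{C}\leq\cD(x_1)$ bounds the volume of the extreme inclusions without any knowledge of the material. The next result shows that finite inclusions cannot mask an extreme one, regardless of their signs, contrast, and geometry.

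\begin{theorem} \label{thm:cloak}
	Let $C\subseteq D\subset\Omega$, with $D$ compact and $\Omega\setminus D$ connected. Let $(\lambda,\mu)$ be a real admissible pair that equals $(\lambda_0,\mu_0)$ in $\Omega\setminus D$. Then
	\begin{equation*}
		\Lambda(\lambda,\mu) = \Lambda_0 \quad\text{implies}\quad C=\emptyset.
	\end{equation*}
\end{theorem}
\begin{proof}
	See Section~\ref{sec:cloakproof}.
\end{proof}

\section{Reconstruction in an unknown background} \label{sec:recon}

In this section $d=2$, and we identify $\R^2$ with $\C$. Let $\mathcal{P}$ be the countable set of non-constant polynomials in $z$ with coefficients in $\mathbb{Q}+\I\mathbb{Q}$.

\begin{definition}
	A polynomial $q\in\mathcal{P}$ is \emph{accepted} by $\Lambda$ if $\sup_{j\geq 1}\cD(\re q^j)<\infty$. The \emph{reconstruction} from $\Lambda$ is
	\begin{equation*}
		\cR(\Lambda) = \{\, z\in\Omega : \abs{q(z)}\leq 1 \text{ for every accepted } q\in\mathcal{P}\,\}.
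	\end{equation*}
\end{definition}

This definition involves no background parameters, no bounds on the contrast, and no solution of a forward problem.

\begin{theorem} \label{thm:main}
	Let $d=2$, and let $(\lambda,\mu)$ be any real admissible pair.
	\begin{enumerate}[\rm(i)]
		\item We have $C\subseteq\cR(\Lambda(\lambda,\mu))$.
		\item Let $(\lambda_s,\mu_s) = (\lambda_0,\mu_0)+s(\lambda-\lambda_0,\mu-\mu_0)$, and let $\mathcal{I}\supset[0,1]$ be the open interval of real $s$ for which this pair is admissible. There is a set $\mathcal{E}\subset\mathcal{I}\setminus\{0\}$ of zero logarithmic capacity such that
		\begin{equation*}
			C = \cR(\Lambda(\lambda_s,\mu_s)) \quad\text{for all } s\in\mathcal{I}\setminus\mathcal{E}.
		\end{equation*}
	\end{enumerate}
\end{theorem}
\begin{proof}
	See Section~\ref{sec:mainproof}.
\end{proof}

The set $\mathcal{E}$ has Hausdorff dimension zero. Thus, for any measurable pattern of heterogeneity, the reconstruction is almost surely exact if the amplitude is drawn from a probability density. Since $\cR$ depends only on the data, the theorem also compares unrelated bodies. If two bodies have the same ND map and one of them is non-exceptional, then its extreme inclusions contain those of the other. If both are non-exceptional, the extreme inclusions coincide.

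For the monotonicity test there are no exceptional media.

\begin{theorem} \label{thm:mono}
	Let $d=2$, let $(\lambda,\mu)$ be any real admissible pair, and let $F\in\cA$. Then
	\begin{equation*}
		\Lambda_F^\emptyset\geq\Lambda(\lambda,\mu)\geq\Lambda_\emptyset^F \quad\text{implies}\quad C\subseteq F.
	\end{equation*}
\end{theorem}
\begin{proof}
	See Section~\ref{sec:monoproof}.
\end{proof}

\begin{remark}
	We do not decide whether $\mathcal{E}$ can be non-empty, and we prove no stability estimate. The formula does not distinguish $C_0$ from $C_\infty$. For $d\geq 3$ we obtain only the results of Section~\ref{sec:detect}, since the localization relies on the weighted estimates that hold for all harmonic weights in the plane.
\end{remark}

\section{Sums of logarithms of singular values} \label{sec:phi}

\begin{lemma} \label{lemma:phi}
	The following hold for compact operators between Hilbert spaces.
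	\begin{enumerate}[\rm(i)]
		\item $\Phi(T^*)=\Phi(T)$ and $\Phi(T_1T_2)\leq\Phi(T_1)+\Phi(T_2)$. If $S$ and $S'$ are bounded and $\norm{S}\norm{S'}\leq b$, then $\Phi(STS')\leq\Phi(bT)$.
		\item $\Phi(T_1+\dots+T_k)\leq\Phi(kT_1)+\dots+\Phi(kT_k)$.
		\item If $T(s)$ is holomorphic in $s$, then $\Phi(T(s))$ is continuous and subharmonic.
	\end{enumerate}
\end{lemma}
\begin{proof}
	In terms of exterior powers, $\Phi(T) = \max_{n\geq 0}\log\norm{\bigwedge^nT}$. Locally in $T$, only finitely many $n$ are relevant. This gives (i) and (iii). Part (ii) follows by integrating Ky Fan's inequality $n(r;\sum_jT_j)\leq\sum_jn(r/k;T_j)$.
\end{proof}

There is a second order matrix differential operator $Q$ with constant coefficients such that
\begin{equation*}
	P_0Q = QP_0 = \Delta^2.
\end{equation*}
Its symbol is $\mu_0^{-1}\bigl(\abs{\xi}^2I-\frac{\lambda_0+\mu_0}{\lambda_0+2\mu_0}\xi\xi^{\textup{T}}\bigr)$. In particular, solutions of $P_0u=0$ are biharmonic.

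\begin{lemma} \label{lemma:restriction}
	Let $U'\Subset U$ be open, and let $T$ restrict the biharmonic functions in $L^2(U)$ to $H^4(U')$. Then
	\begin{equation*}
		\sigma_n(T)\leq K\e^{-cn^{1/(d-1)}} \quad\text{and}\quad \Phi(\e^bT)\leq K(1+b)^d \quad\text{for } b\geq 0,
	\end{equation*}
	with constants depending only on $U$ and $U'$.
\end{lemma}
\begin{proof}
	Cover $\overline{U'}$ by finitely many small balls. On each ball, the Taylor polynomial of degree $L$ approximates a biharmonic $u$ in $H^4$ with error at most $K2^{-L}\norm{u}_{L^2(U)}$. This polynomial is biharmonic, so it lies in a space of dimension at most $KL^{d-1}$. This proves the first bound, and the second follows by summation.
\end{proof}

We call a $\tau$-dependent operator $X$ \emph{negligible} if
\begin{equation*}
	\sigma_n(X)\leq\min\bigl\{\tau^K,\ \e^{K\tau-cn^{1/(d-1)}}\bigr\}.
\end{equation*}
Then $\Phi(\tau^kX) = O(\tau^{d-1}\log\tau)$ for every fixed $k$. Composition with operators of norm at most $\tau^K$ preserves negligibility.

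\section{Sampled Green operators} \label{sec:sampling}

Fix an admissible pair and a real $\varphi\in C^1(\R^d)$. Let $O=\Omega\setminus C$ and $V = \{\, v\in\cH : v|_{\partial C_\infty}=0\,\}$. The space $V$ has finite codimension in $\cH$ and is preserved by multiplication with $\e^{\pm\tau\varphi}$. Let $P\colon V\to V^*$ be the operator of the form $a$.

Put $h=\kappa/\tau$, where $\kappa>0$ is a small constant. A \emph{site} is a point $k\in\Z^d$ whose cube $h(k+[-\frac12,\frac12]^d)$ lies in $O$. Fix a real scalar $\rho\in C_{\textup{c}}^\infty((-\frac12,\frac12)^d)$ with integral one. For a $\C^d$-valued sequence $f$ on the sites, let
\begin{equation*}
	Jf = h^{-d/2}\sum_k\rho(\,\cdot\,/h-k)f_k \quad\text{and}\quad M = h^{-2}J^*P^{-1}J.
\end{equation*}
Sequences carry the $\ell^2$-norm, and $\e^{\tau\varphi}$ acts on them by the factors $\e^{\tau\varphi(hk)}$. Then $J_{\pm\varphi}\colon\ell^2\to L^2(O)$ is uniformly bounded. For an open set $A\subseteq O$, let $\Pi_A$ be the projection onto the sites whose cubes lie in $A$, and let $J_A$ be the restriction of $J$ to these sites.

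The first step is to attach a spring to each site. This makes the conjugated problem coercive. Let $V_h$ be $V$ with the norm $\norm{v}_h^2 = \norm{\nabla v}_{L^2}^2+h^{-2}\norm{v}_{L^2}^2$.

\begin{lemma} \label{lemma:coercive}
	For sufficiently small $\kappa$, the operator $\widetilde{G} = (P+h^{-2}JJ^*)^{-1}$ satisfies
	\begin{equation*}
		\norm{\widetilde{G}}_{V_h^*\to V_h}+\norm{\widetilde{G}_\varphi}_{V_h^*\to V_h}\leq K.
	\end{equation*}
	The constant $K$ is independent of $\kappa$. Both $K$ and the bound on $\kappa$ are locally uniform in the admissible pair.
\end{lemma}
\begin{proof}
	For small $h$ and $v\in H^1(O)$,
	\begin{equation*}
		\norm{v}_{L^2(O)}^2\leq K\bigl(h^2\norm{\nabla v}_{L^2(O)}^2+\norm{J^*v}^2\bigr).
	\end{equation*}
	On the cubes of the sites, this is Poincar\'e's inequality. The rest of $O$ is a boundary layer of width $O(h)$. In each Lipschitz chart, a translation of length $Kh$ moves it into the union of the cubes, at the cost of $Kh^2\norm{\nabla v}_{L^2}^2$.

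	The quadratic form of $(P+h^{-2}JJ^*)_\varphi$ is
	\begin{equation*}
		a(\e^{-\tau\varphi}v,\e^{\tau\varphi}v)+h^{-2}\inner{J^*\e^{-\tau\varphi}v,J^*\e^{\tau\varphi}v}.
	\end{equation*}
	For $\varphi=0$, its real part is at least $c\norm{v}_h^2$, by Korn's inequality and the above estimate. We have $\tau\abs{\nabla\varphi}\leq K\kappa/h$, so $\tau\varphi$ varies by at most $K\kappa$ in each cube. The weight therefore changes the form by at most $K\kappa\norm{v}_h^2$, and the Lax--Milgram lemma applies.
\end{proof}

The resolvent identity gives
\begin{equation} \label{eq:resolvent}
	Y \coloneqq I-h^{-2}J^*\widetilde{G}J = (I+M)^{-1}, \qquad P^{-1} = \widetilde{G}+h^{-2}\widetilde{G}J(I+M)J^*\widetilde{G}.
\end{equation}
By Lemma~\ref{lemma:coercive}, $Y$ and $Y_\varphi$ are uniformly bounded, although $M_\varphi$ need not be. For $0<\eta\leq 1$ and a square matrix $T$, define
\begin{equation*}
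	B_\eta(T) = T^*T+\eta^2(I-T)^*(I-T), \qquad L_\eta(T) = \tfrac12\log\det B_\eta(T),
\end{equation*}
and $\Psi_\eta(T) = \frac12\log\det(I+\eta^2T^*T)$. Note that $B_\eta(T)\geq\frac12\eta^2I$ for every $T$. Since $B_\eta(Y_\varphi) = Y_\varphi^*(I+\eta^2M_\varphi^*M_\varphi)Y_\varphi$ and $\det Y_\varphi=\det Y$, we obtain the key identity
\begin{equation} \label{eq:key}
	\Psi_\eta(M_\varphi)-\Psi_\eta(M) = L_\eta(Y_\varphi)-L_\eta(Y).
\end{equation}
For matrices of size at most $Kh^{-d}$, a comparison of each singular value shows that
\begin{equation} \label{eq:PhiPsi}
	\Phi(\eta T)\leq\Psi_\eta(T)\leq\Phi(\eta^{1/2}T)+K\eta h^{-d}.
\end{equation}

The right-hand side of \eqref{eq:key} involves only uniformly bounded and uniformly positive matrices, so it can be computed by freezing the coefficients. The frozen problem has $O=\R^d$, $V=H^1(\R^d)$, $h=1$, a constant admissible pair, and the weight $\e^{p\cdot x}$. The proof of Lemma~\ref{lemma:coercive} applies to it for $\abs{p}\leq p_0$ with $p_0$ small. Hence the frozen $Y = I-J^*\widetilde{G}J$ is a convolution on $\Z^d$ with an exponentially decaying kernel. Its $d\times d$ symbol $y(\zeta)$ is $2\pi\Z^d$-periodic and holomorphic for $\abs{\im\zeta}<p_0$, and the conjugated operator has the symbol $y(\theta+\I p)$.

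\begin{lemma} \label{lemma:ronkin}
	Let
	\begin{equation*}
		\mathcal{N}(p) = (2\pi)^{-d}\int_{[-\pi,\pi]^d}\log\abs{\det y(\theta+\I p)}\,\di\theta.
	\end{equation*}
	If $p_0$ is small, then $\mathcal{N}(0)\geq-K$ and
	\begin{equation*}
		\mathcal{N}(p)-\mathcal{N}(0) = c_d\abs{p}^d \quad\text{for } \abs{p}<p_0.
	\end{equation*}
	Here $p_0$ and $K$ are uniform over compact sets of constant admissible pairs.
\end{lemma}
\begin{proof}
	The Lam\'e symbol is $P(\zeta) = \mu(\zeta\cdot\zeta)I+(\lambda+\mu)\zeta\zeta^{\textup{T}}$, and
	\begin{equation} \label{eq:det}
		\det P(\zeta) = \mu^{d-1}(\lambda+2\mu)(\zeta\cdot\zeta)^d.
	\end{equation}
	If $u=\widetilde{G}Jf$, then $Pu=JYf$ and $J^*u=f-Yf$. Taking Fourier transforms gives $(I+m(\zeta))y(\zeta)=I$, where
	\begin{equation*}
		m(\zeta) = \sum_{\xi\in 2\pi\Z^d}\widehat{\rho}(\zeta+\xi)\widehat{\rho}(-\zeta-\xi)P(\zeta+\xi)^{-1}.
	\end{equation*}
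	This holds first for real $\zeta\notin 2\pi\Z^d$, and then by analytic continuation wherever all $P(\zeta+\xi)$ are invertible. Thus $y$ is even, and $\det y\neq 0$ at such points. Since $\norm{m(\theta)}\leq K\abs{\theta}^{-2}$ on $[-\pi,\pi]^d$, we also get $\mathcal{N}(0)\geq-K$.

	Up to periodicity, the remaining points satisfy $\zeta\cdot\zeta=0$, and hence $\abs{\zeta}<2p_0$. In that ball, $P(\zeta)(I+m(\zeta))$ is holomorphic and close to $I$. By \eqref{eq:det}, $\det y(\zeta)$ is therefore $(\zeta\cdot\zeta)^d$ times a non-vanishing holomorphic function. In particular, \emph{the zeros of $\det y$ do not depend on $\lambda$ and $\mu$}.

	Fix a unit vector $e$, and write $\zeta=\theta'+(x+\I r)e$ with $\theta'\in e^\perp$. As a function of $x+\I r$, the determinant has zeros of order $d$ at $x=0$, $r=\pm\abs{\theta'}$, for $0<\abs{\theta'}<p_0$. Up to periodicity and a null set of $\theta'$, there are no others. Hence $(\partial_x^2+\partial_r^2)\log\abs{\det y}$ is $2\pi d$ times the sum of the images of $\di\theta'$ under $\theta'\mapsto(\theta,r)=(\theta',\pm\abs{\theta'})$. Averaging over the torus removes the $x$-derivative, so
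	\begin{equation*}
		\frac{\di^2}{\di r^2}\mathcal{N}(re) = (2\pi)^{1-d}d(d-1)\omega_{d-1}\abs{r}^{d-2}
	\end{equation*}
	in the sense of distributions. The function $\mathcal{N}(re)$ is an average of subharmonic functions of $x+\I r$ and is independent of $x$, so it is convex and continuous. It is also even, and two integrations finish the proof.
\end{proof}

\begin{lemma} \label{lemma:limit}
	Let $A\subseteq O$ be open, and regard $\Pi_AY\Pi_A$ as a matrix on the range of $\Pi_A$. For sufficiently small $\kappa$,
	\begin{equation*}
		\lim_{\eta\to 0}\lim_{\tau\to\infty}\tau^{-d}\bigl(L_\eta(\Pi_AY_\varphi\Pi_A)-L_\eta(\Pi_AY\Pi_A)\bigr) = c_d\int_A\abs{\nabla\varphi}^d\,\di x.
	\end{equation*}
\end{lemma}
\begin{proof}
	Let $x\in A$ be a Lebesgue point of $(\lambda,\mu)$, and let $k(x)$ be a site whose cube contains $x$. Move this site to the origin and rescale by $h^{-1}$. As $\tau\to\infty$, the rescaled sets $A$ exhaust $\R^d$, and the coefficients converge in $L^2_{\textup{loc}}$ to their values at $x$. The exponent $\tau\varphi$, minus its value at the site, converges in $C^1_{\textup{loc}}$ to the linear function with gradient $p=\kappa\nabla\varphi(x)$.

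	Consequently, for each $v\in C_{\textup{c}}^\infty(\R^d)$, the rescaled operator $(P+h^{-2}JJ^*)_\varphi$ applied to $v$ converges in the dual norm to the frozen operator applied to $v$. Such $v$ are dense in $H^1(\R^d)$, and the inverses are uniformly bounded by Lemma~\ref{lemma:coercive}. It follows that $\Pi_AY_\varphi\Pi_A$, extended by zero to $\ell^2(\Z^d)$, converges strongly to the convolution with symbol $y(\theta+\I p)$. The same argument applies to the adjoints.

	The matrix $B_\eta(\Pi_AY_\varphi\Pi_A)$ has its spectrum in $[\frac12\eta^2,K]$, where the logarithm is a uniform limit of polynomials. Thus the trace of the diagonal block of $\frac12\log B_\eta(\Pi_AY_\varphi\Pi_A)$ at $k(x)$ is bounded, and it converges to
	\begin{equation*}
		\beta_\eta(x,p) = (2\pi)^{-d}\int_{[-\pi,\pi]^d}L_\eta(y(\theta+\I p))\,\di\theta.
	\end{equation*}
	By dominated convergence,
	\begin{equation*}
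		h^dL_\eta(\Pi_AY_\varphi\Pi_A)\to\int_A\beta_\eta(x,\kappa\nabla\varphi(x))\,\di x,
	\end{equation*}
	and likewise with $0$ in place of $\varphi$. As $\eta\to 0$, the functions $\beta_\eta(x,p)$ decrease to $\mathcal{N}(p)$ for the pair $(\lambda(x),\mu(x))$. They are uniformly bounded by Lemma~\ref{lemma:ronkin}, and that lemma gives the claim because $h=\kappa/\tau$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weyl}} \label{sec:weylproof}

Let $T$ be either $\Lambda$, or $G$ regarded as an operator on $L^2(O)$. We prove that
\begin{equation} \label{eq:upper}
	\limsup_{\tau\to\infty}\tau^{-d}\Phi(T_\varphi)\leq c_d\int_{\Omega\setminus C}\abs{\nabla\varphi}^d\,\di x.
\end{equation}
The first case is the theorem, and the second is needed in Section~\ref{sec:cloakproof}.

The embedding $V_h\to L^2(O)$ has norm at most $h$. The trace $\gamma\colon V_h\to L^2(\Gamma)$ has norm at most $Kh^{1/2}$, since $\norm{\gamma v}^2\leq K\norm{v}_{L^2}\norm{v}_{H^1}$. Moreover, $G-P^{-1}$ takes values in the space of $u\in\cH$ with $a(u,V)=0$, which has dimension $\dim(\cH/V)$. Therefore \eqref{eq:resolvent} and Lemma~\ref{lemma:coercive} give
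\begin{equation*}
	T_\varphi = T_1+T_2M_\varphi T_3+T_4,
\end{equation*}
where $\norm{T_1}+\norm{T_2}\norm{T_3}\leq Kh$ with $K$ independent of $\kappa$, and $T_4$ has bounded rank and norm at most $\e^{K\tau}$. We take $\kappa$ so small that $3Kh\leq 1$. By Lemma~\ref{lemma:phi}, \eqref{eq:PhiPsi}, and \eqref{eq:key},
\begin{equation} \label{eq:upper2}
	\Phi(T_\varphi)\leq\Psi_\eta(M)+L_\eta(Y_\varphi)-L_\eta(Y)+O(\tau) \quad\text{whenever } 3Kh\leq\eta\leq 1.
\end{equation}

The embedding $H^1(O)\to L^2(O)$ has singular values $O(n^{-1/d})$, so $\sigma_n(M)\leq K(nh^d)^{-2/d}$. As $M$ has size at most $Kh^{-d}$,
\begin{equation*}
	\Psi_\eta(M)\leq h^{-d}\int_0^K\log\bigl(1+K\eta^2r^{-4/d}\bigr)\,\di r,
\end{equation*}
and the integral tends to zero with $\eta$. Now \eqref{eq:upper} follows from \eqref{eq:upper2} and Lemma~\ref{lemma:limit} with $A=O$. \qed

\medskip
Taking $\eta=1$ in \eqref{eq:upper2} also shows that
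\begin{equation} \label{eq:uniform}
	\Phi(\Lambda_\varphi)\leq K\tau^d \quad\text{for all } \tau,
\end{equation}
with $K$ locally uniform in the admissible pair.

\section{Lower bounds for homogeneous materials} \label{sec:lower}

In this section $\varphi$ is either $\pm x_1$, or a real harmonic polynomial if $d=2$. We fix $F\in\cA$, and let $G\colon\cH_F^*\to\cH_F$ denote \emph{any} bounded, self-adjoint, non-negative operator such that
\begin{equation} \label{eq:green}
	P_0Gf=f \text{ in } \Omega\setminus F \quad\text{for all } f\in L^2(\Omega\setminus F).
\end{equation}
Let $A\Subset\Omega\setminus F$ be open with $\abs{\partial A}=0$, and put $M^A = h^{-2}J_A^*GJ_A$. The symbols $P$, $J$, $Y$, and $\kappa$ now refer to the homogeneous body $\Omega$ without inclusions.

We first show that interior measurements attain the bound \eqref{eq:upper} on $A$.

\begin{lemma} \label{lemma:interior}
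	For every $\eta>0$,
	\begin{equation*}
		\liminf_{\tau\to\infty}\tau^{-d}\Phi(\eta M^A_\varphi)\geq c_d\int_A\abs{\nabla\varphi}^d\,\di x.
	\end{equation*}
\end{lemma}
\begin{proof}
	Given $\delta>0$, choose an open $A'$ with $A\Subset A'\Subset\Omega\setminus F$ and $d\abs{\overline{A'}\setminus A}<\delta$. Let $J'$ be the restriction of $J$ to the sites whose cubes miss $A'$. Define
	\begin{equation*}
		G' = (P+h^{-2}J'J'^*)^{-1}, \quad M' = h^{-2}J_A^*G'J_A, \quad Y' = (I+M')^{-1}, \quad Y^A = (I+M^A)^{-1}.
	\end{equation*}
	Both $Y'$ and $Y^A$ are contractions, and $G'$ is uniformly bounded on $L^2$. The function $(G-G')J_Af$ is biharmonic in $A'$. Since $Y^A-Y' = Y^A(M'-M^A)Y'$, Lemma~\ref{lemma:restriction} gives
	\begin{equation} \label{eq:smoothing}
		\sigma_n(Y^A-Y')\leq K\tau^2\e^{-cn^{1/(d-1)}}.
	\end{equation}
	As in \eqref{eq:resolvent},
	\begin{equation*}
		Y' = I-h^{-2}J_A^*\bigl(P+h^{-2}J'J'^*+h^{-2}J_AJ_A^*\bigr)^{-1}J_A.
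	\end{equation*}
	Hence the rank of $Y'-\Pi_AY\Pi_A$ is at most $d$ times the number of sites used by neither $J'$ nor $J_A$. Conjugation increases norms by at most $\e^{K\tau}$, so we may truncate the singular value decomposition in \eqref{eq:smoothing} after $O(\tau^{d-1})$ terms. For $\psi\in\{0,\varphi\}$ and large $\tau$, this gives
	\begin{equation*}
		Y^A_\psi = \Pi_AY_\psi\Pi_A+E_1+E_2, \qquad \rank E_1\leq\delta h^{-d}, \qquad \norm{E_2}\to 0.
	\end{equation*}

	If $\rank(T-T')\leq r$, the forms of $B_\eta(T)$ and $B_\eta(T')$ agree on a subspace of codimension $r$. Both are at least $\frac12\eta^2I$, so eigenvalue interlacing gives
	\begin{equation*}
		L_\eta(T)\geq L_\eta(T')-\tfrac{r}{2}\log\bigl(2\eta^{-2}\norm{B_\eta(T')}\bigr).
	\end{equation*}
	No bound on $T$ is needed here. For $\psi=\varphi$ we apply this with $T=Y^A_\varphi$, and for $\psi=0$ with $T'=Y^A$. The term $E_2$ changes $L_\eta$ of a bounded matrix by $o(h^{-d})$. Using \eqref{eq:key} for $M^A$, together with $\Psi_\eta(M^A)\geq 0$, we get for large $\tau$
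	\begin{equation*}
		\Psi_\eta(M^A_\varphi)\geq L_\eta(\Pi_AY_\varphi\Pi_A)-L_\eta(\Pi_AY\Pi_A)-K_\eta\delta h^{-d},
	\end{equation*}
	where $K_\eta$ is independent of $\delta$. Let $\tau\to\infty$ and then $\delta\to 0$. By \eqref{eq:PhiPsi} and Lemma~\ref{lemma:limit}, the claim holds in the limit $\eta\to 0$. It then holds for every $\eta$, because $\Phi(\eta M^A_\varphi)$ is non-decreasing in $\eta$.
\end{proof}

Next we recover interior measurements from measurements away from $A$. Let $\cB\supset\overline{\Omega}$ be an open ball, and $2\cB$ its concentric double.

\begin{lemma} \label{lemma:inverse}
	There is a $\tau$-dependent operator $R$ on $L^2(2\cB)$ such that $\Delta R=I$, $\norm{R_\varphi}\leq K$, and
	\begin{equation*}
		n(r;\tau^2R_\varphi)\leq K\tau^d/r \quad\text{for } r\geq 1.
	\end{equation*}
	The operator $E=QR^2$ satisfies $P_0E=I$ and $\norm{E_\varphi}_{L^2(2\cB)\to H^2(\cB)}\leq\tau^K$.
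\end{lemma}
\begin{proof}
	For $\varphi=\pm x_1$ we follow \cite{Hahner}. Enclose $2\cB$ in a cube of side $\ell$, and expand in $\e^{\I\xi\cdot x}$ with $\xi\in\frac{2\pi}{\ell}(\Z^d+\frac12e_1)$. Define $R_\varphi$ by extension by zero, division by the symbol $\tau^2-\abs{\xi}^2\mp 2\I\tau\xi_1$ of $\Delta_\varphi$, and restriction. The symbol has modulus at least $c\tau$. If its modulus is less than $\tau^2/r$, then $\abs{\xi_1}<\tau/(2r)$ and $\abs{\xi}<2\tau$. There are at most $K\tau^d/r$ such frequencies.

	For $d=2$ and $\varphi=\re H$ with a polynomial $H$, let $\mathcal{C}$ and $\mathcal{C}'$ be the Cauchy transforms on $2\cB$ that are right inverses of $\overline{\partial}$ and $\partial$. Set
	\begin{equation*}
		R = \tfrac14\bigl(\e^{-\tau H}\mathcal{C}\e^{\tau H}\bigr)\bigl(\e^{-\tau\overline{H}}\mathcal{C}'\e^{\tau\overline{H}}\bigr).
	\end{equation*}
	Then $\Delta R=I$, and $4R_\varphi$ is a product of $\mathcal{C}$, $\mathcal{C}'$, and unimodular multipliers. The Cauchy transforms map $L^2$ to $H^1$, so $\sigma_n(R_\varphi)\leq K/n$.

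	The bound on $E_\varphi$ follows from the interior estimate for $\Delta^2$ on balls of radius $c/\tau$, on which the weight is comparable to a constant.
\end{proof}

\begin{lemma} \label{lemma:recover}
	Let $S\subset\cB\setminus\overline{A}$ be compact. There are operators $Z$ and $X$, with $X$ negligible and
	\begin{equation} \label{eq:Z}
		\Phi(\eta Z)\leq K\eta^{1/2}\tau^d \quad\text{for all sufficiently small } \eta,
	\end{equation}
	that have the following property. Suppose $w\in L^2(\R^d)$ is supported in $\overline{\Omega}$ and $P_0w = h^{-2}J_Af+\psi$, where $\psi\in H^{-2}(\R^d)$ is supported in $S$. Then
	\begin{align}
		\e^{\tau\varphi}J_A^*w &= Z\e^{\tau\varphi}f+X\e^{\tau\varphi}\psi, \label{eq:recover}\\
		\norm{\e^{\tau\varphi}w}_{L^2} &\leq\tau^K\bigl(\norm{\e^{\tau\varphi}f}+\norm{\e^{\tau\varphi}\psi}_{H^{-2}}\bigr). \label{eq:carleman}
	\end{align}
\end{lemma}
\begin{proof}
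	Take $R$ and $E$ from Lemma~\ref{lemma:inverse} for the weight $-\varphi$. The identity $\inner{w,v}=\inner{P_0w,Ev}$ for $v\in L^2(2\cB)$ gives \eqref{eq:carleman}. For $v$ in the range of $J_A$, it gives \eqref{eq:recover} with
	\begin{equation*}
		Z^* = h^{-2}(J_A^*EJ_A)_{-\varphi} \quad\text{and}\quad X^* = (\chi EJ_A)_{-\varphi}\colon\ell^2\to H^2(\R^d),
	\end{equation*}
	where $\chi\in C_{\textup{c}}^\infty(\cB\setminus\overline{A})$ equals one near $S$. We have $\norm{X}\leq\tau^K$. The range of $R^2J_A$ consists of functions that are biharmonic in $\cB\setminus\overline{A}$, and the weights cost at most $\e^{K\tau}$. Thus $X$ is negligible by Lemma~\ref{lemma:restriction}.

	Letting $Q$ act on $\rho$ shows that $(J_A^*Q)_{-\varphi}\colon L^2\to\ell^2$ has norm at most $Kh^{-2}$. Hence $Z^*$ equals $(\tau^2R_{-\varphi})^2$ up to uniformly bounded factors, and
	\begin{equation*}
		\Phi(\eta Z)\leq 2\int_{(K\eta)^{-1/2}}^\infty n(r;\tau^2R_{-\varphi})\,\frac{\di r}{r}\leq K\eta^{1/2}\tau^d. \qedhere
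	\end{equation*}
\end{proof}

The following lemma uses such a recovery twice, once for the observation and once for the source. In it, $\gamma$ may be either the trace on $\Gamma$ or the restriction to $L^2(U)$ for an open $U\subseteq\Omega\setminus F$.

\begin{lemma} \label{lemma:twice}
	Suppose that, for both signs, every $u=G(h^{-2}J_Af+\gamma^*g)$ satisfies
	\begin{equation} \label{eq:hyp}
		\e^{\pm\tau\varphi}J_A^*u = Z^\pm\e^{\pm\tau\varphi}f+X^\pm\bigl(\e^{\pm\tau\varphi}f,\ \e^{\pm\tau\varphi}g,\ \e^{\pm\tau\varphi}\gamma u\bigr),
	\end{equation}
	where $Z^+$ obeys \eqref{eq:Z} and $\limsup_{\tau}\tau^{-d}\Phi(\tau^kX^\pm)\leq b$ for every $k$. Then $T=\gamma G\gamma^*$ satisfies
	\begin{equation*}
		\liminf_{\tau\to\infty}\tau^{-d}\Phi(T_\varphi)\geq c_d\int_A\abs{\nabla\varphi}^d\,\di x-5b.
	\end{equation*}
\end{lemma}
\begin{proof}
	Write $X^\pm=(X_1^\pm,X_2^\pm,X_3^\pm)$. Take $g=0$ with the upper sign. Take $f=0$ with the lower sign, and pass to adjoints. This gives
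	\begin{equation*}
		M^A_\varphi = Z^++X_1^++h^{-2}X_3^+(\gamma GJ_A)_\varphi \quad\text{and}\quad (\gamma GJ_A)_\varphi = (X_2^-)^*+T_\varphi(X_3^-)^*.
	\end{equation*}
	After substitution, Lemma~\ref{lemma:phi} yields
	\begin{equation*}
		\Phi(\eta M^A_\varphi)\leq\Phi(4\eta Z^+)+\Phi(T_\varphi)+(5b+o(1))\tau^d.
	\end{equation*}
	Apply Lemma~\ref{lemma:interior} and \eqref{eq:Z}, and let $\eta\to 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cloak}} \label{sec:cloakproof}

Let $G$ be the Green operator of the body with inclusions, and assume $\Lambda=\Lambda_0$. For $g\in L^2(\Gamma)$, the field $(G-G_0)\gamma^*g$ solves $P_0u=0$ in the connected set $\Omega\setminus D$ and has zero Cauchy data on $\Gamma$. Its extension by zero across $\Gamma$ is an analytic solution, so it vanishes in $\Omega\setminus D$. By self-adjointness, $\gamma(G-G_0)f=0$ for all $f\in L^2(\Omega\setminus D)$. Repeating the argument gives
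\begin{equation} \label{eq:equalgreen}
	Gf=G_0f \text{ in } \Omega\setminus D \quad\text{for all } f\in L^2(\Omega\setminus D).
\end{equation}

Take $\varphi=x_1$ and open sets with $D\subset A\Subset A'\Subset\Omega$ and $\abs{\partial A}=0$. Let $U=\Omega\setminus\overline{A'}$, let $\gamma_U$ be the restriction to $U$, and let $\chi\in C_{\textup{c}}^\infty(\Omega)$ equal one near $\overline{A'}$. If $u=G_0(h^{-2}J_Af+\gamma_U^*g)$, then
\begin{equation*}
	P_0(\chi u) = h^{-2}J_Af+\psi, \qquad \psi = \chi g+[P_0,\chi]u.
\end{equation*}
The distribution $\psi$ is supported in $\overline{U}$, and
\begin{equation*}
	\norm{\e^{\pm\tau\varphi}\psi}_{H^{-2}}\leq K\tau\bigl(\norm{\e^{\pm\tau\varphi}g}_{L^2(U)}+\norm{\e^{\pm\tau\varphi}u}_{L^2(U)}\bigr).
\end{equation*}
By Lemma~\ref{lemma:recover}, the hypothesis of Lemma~\ref{lemma:twice} holds for $G_0$ and $\gamma_U$, with $F=\emptyset$ and $b=0$. Combining that lemma with \eqref{eq:equalgreen} and \eqref{eq:upper}, we find
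\begin{equation*}
	c_d\abs{A}\leq\liminf_{\tau\to\infty}\tau^{-d}\Phi\bigl((\gamma_UG_0\gamma_U^*)_\varphi\bigr)\leq\limsup_{\tau\to\infty}\tau^{-d}\Phi(G_\varphi)\leq c_d\abs{\Omega\setminus C}.
\end{equation*}
Letting $A$ exhaust $\Omega$ gives $\abs{C}=0$. Since $C$ is the closure of an open set, it is empty. \qed

\section{Localization in the plane} \label{sec:local}

In this section $d=2$, $F\in\cA$, and $\Lambda$ is a self-adjoint operator on $L^2(\Gamma)$ such that
\begin{equation} \label{eq:sandwich}
	\Lambda_F^\emptyset\geq\Lambda\geq\Lambda_\emptyset^F.
\end{equation}
Put $\Sigma = F\cup(\partial\Omega\setminus\Gamma)$. This compact set has connected complement, because $\Gamma$ joins $\Omega\setminus F$ to the exterior of $\Omega$. We show that harmonic weights that are small near $\Sigma$ have a small deficit, however large they are elsewhere.

\begin{proposition} \label{prop:local}
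	Let $N\supset\Sigma$ be bounded, open, and connected. There is a constant $K_N$ such that every real harmonic polynomial $\varphi$ satisfies
	\begin{equation*}
		\cD(\varphi)\leq\int_{\Omega\cap\overline{N}}\abs{\nabla\varphi}^2\,\di x+K_N\sup_N\abs{\varphi}^2.
	\end{equation*}
\end{proposition}
\begin{proof}
	Let $m=\sup_N\abs{\varphi}$, take $\cB\supset\overline{N}\cup\overline{\Omega}$, and let $A\Subset\Omega\setminus\overline{N}$ be open with $\abs{\partial A}=0$. We verify \eqref{eq:hyp} with $b\leq K_Nm^2$, where $K_N$ is independent of $\varphi$ and $A$. The proposition then follows from Lemma~\ref{lemma:twice} as $A$ exhausts $\Omega\setminus\overline{N}$. By symmetry, it suffices to treat the upper sign.

	\textbf{Step 1: A Green operator for $\Lambda$.} Give $\cH_F$ the inner product $a_0$, the elastic form of $(\lambda_0,\mu_0)$ on $\Omega\setminus F$, and let $G_F\colon\cH_F^*\to\cH_F$ be the Riesz map. Let $\Pi$ be the orthogonal projection onto the fields that are rigid on the boundary of each component of $F$. Then \eqref{eq:sandwich} reads
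	\begin{equation*}
		0\leq\Lambda-\gamma\Pi G_F\gamma^*\leq\gamma(I-\Pi)G_F\gamma^*.
	\end{equation*}
	By Douglas' lemma~\cite{Douglas}, $0\leq T\leq SS^*$ implies $T=ST'S^*$ for some $0\leq T'\leq I$. Hence $\Lambda=\gamma\Theta G_F\gamma^*$ for an operator $\Theta$ on $\cH_F$ with $0\leq\Theta\leq I$ and $\Theta\Pi=\Pi$. Put $G=\Theta G_F$. For $u=G\ell$ we have
	\begin{equation} \label{eq:passive}
		a_0(u,v)=\inner{\ell,v} \text{ if } v\in\cH_F \text{ vanishes near } F, \qquad a_0(u,u)\leq\inner{\ell,u},
	\end{equation}
	the latter because $\Theta^2\leq\Theta$. In particular, $G$ meets the requirements of Section~\ref{sec:lower}.

	\textbf{Step 2: Removing the Cauchy data.} Let $u=G(h^{-2}J_Af+\gamma^*g)$, extended by zero outside $\Omega\setminus F$, and let
	\begin{equation*}
		\dd = (\e^{\tau\varphi}f,\ \e^{\tau\varphi}g,\ \e^{\tau\varphi}\gamma u)\in\ell^2\times L^2(\Gamma)\times L^2(\Gamma).
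	\end{equation*}
	Green's formula gives $P_0u=h^{-2}J_Af+\psi_\Gamma$ in $\R^2\setminus\Sigma$, where
	\begin{equation*}
		\inner{\psi_\Gamma,v} = \int_\Gamma g\cdot\overline{v}-u\cdot\bigl(\lambda_0(\nabla\cdot\overline{v})I+2\mu_0\widehat{\nabla}\overline{v}\bigr)\nu\,\di S
	\end{equation*}
	and $\nu$ is the outer unit normal. Thus $\norm{\e^{\tau\varphi}\psi_\Gamma}_{H^{-2}}\leq K\tau\norm{\dd}$. Writing $\e^{\tau\varphi}\psi_\Gamma$ as $(1-\Delta)$ applied to an $L^2$-function, and commuting the weight, we get $\psi_\Gamma=\sum_{\abs{\alpha}\leq 2}\partial^\alpha v_\alpha$ with $\norm{\e^{\tau\varphi}v_\alpha}_{L^2(2\cB)}\leq\tau^K\norm{\dd}$. With $E$ from Lemma~\ref{lemma:inverse}, the function $u_1=\sum_\alpha\partial^\alpha Ev_\alpha$ depends linearly on $\dd$ and satisfies
	\begin{equation} \label{eq:u1}
		P_0u_1=\psi_\Gamma \text{ in } \cB, \qquad \norm{\e^{\tau\varphi}u_1}_{L^2(\cB)}\leq\tau^K\norm{\dd}.
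	\end{equation}
	Therefore $u_2=u-u_1$ is biharmonic in $N\setminus\Sigma$, and $u_2=-u_1$ in $N\setminus\overline{\Omega}$.

	\textbf{Step 3: Estimating $u_2$.} Choose $\chi_1,\chi_2\in C_{\textup{c}}^\infty(N)$ with values in $[0,1]$, such that $\chi_1=1$ near $\Sigma$ and $\chi_2=1$ near $\supp\chi_1$. Let $W\Subset N\setminus\Sigma$ be an open set containing $\supp\nabla\chi_1\cup\supp\nabla\chi_2$, and put
	\begin{equation*}
		t = \norm{\dd}+\norm{u_2}_{L^2(W)}.
	\end{equation*}
	By \eqref{eq:u1}, $\norm{u}_{L^2(W)}\leq\tau^K\e^{\tau m}t$. Subtracting the equation in \eqref{eq:passive}, with $v=(1-\chi_2^2)u$, from the inequality gives $\re a_0(u,\chi_2^2u)\leq\re\inner{g,\gamma(\chi_2^2u)}$. Hence
	\begin{equation*}
		a_0(\chi_2u,\chi_2u)\leq\re\inner{g,\gamma(\chi_2^2u)}+K\norm{u}_{L^2(W)}^2,
	\end{equation*}
	and Korn's inequality gives $\norm{\chi_2u}_{L^2}\leq\tau^K\e^{\tau m}t$. The function $w=(1-\chi_1)u$ satisfies $P_0w=h^{-2}J_Af+\psi$, with
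	\begin{equation} \label{eq:psi}
		\psi = (1-\chi_1)\psi_\Gamma-[P_0,\chi_1]u_1-[P_0,\chi_1]u_2
	\end{equation}
	supported in $S=\partial\Omega\cup\supp\chi_1$. By \eqref{eq:carleman}, $\norm{\e^{\tau\varphi}w}_{L^2}\leq\tau^K\e^{\tau m}t$. Since $u_2=\chi_1u+w-u_1$, we conclude that
	\begin{equation} \label{eq:apriori}
		\norm{u_2}_{L^2(N\setminus\Sigma)}\leq\tau^K\e^{2\tau m}t.
	\end{equation}

	The connected open sets $N$ and $\R^2\setminus\Sigma$ cover the plane, so their intersection $N\setminus\Sigma$ is connected by the Mayer--Vietoris sequence. As $N\supset\GammaD$, there is a disc $B\Subset N\setminus\overline{\Omega}$. The three-ball inequality for biharmonic functions, applied along chains of discs, gives
	\begin{equation*}
		\norm{u_2}_{L^2(W)}\leq K\norm{u_2}_{L^2(B)}^\vartheta\norm{u_2}_{L^2(N\setminus\Sigma)}^{1-\vartheta},
	\end{equation*}
	where $\vartheta\in(0,1)$ depends only on the geometry. We have $\norm{u_2}_{L^2(B)}\leq\tau^K\e^{\tau m}\norm{\dd}$ by Step~2. Together with \eqref{eq:apriori}, this yields $t\leq\tau^K\e^{2\tau m}\norm{\dd}^\vartheta t^{1-\vartheta}$, and so
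	\begin{equation} \label{eq:u2}
		\norm{u_2}_{L^2(W)}\leq\tau^K\e^{2\tau m/\vartheta}\norm{\dd}.
	\end{equation}

	\textbf{Step 4: Conclusion.} Since $J_A^*w=J_A^*u$, inserting \eqref{eq:psi} into \eqref{eq:recover} gives \eqref{eq:hyp} with $X^+\dd=X\e^{\tau\varphi}\psi$. We extend $X^+$ by zero on the orthogonal complement of the vectors $\dd$ that occur. By \eqref{eq:u1}, the first two terms of \eqref{eq:psi} contribute a negligible operator. The third term factors through the restriction of biharmonic functions from $W$ to a fixed smaller neighborhood of $\supp\nabla\chi_1$. By \eqref{eq:u2}, the product of the norms of the other factors is at most $\tau^K\e^{(1+2/\vartheta)\tau m}$. Lemmas~\ref{lemma:phi} and~\ref{lemma:restriction} now give, for each $k$,
	\begin{equation*}
		\Phi(\tau^kX^+)\leq K_W\bigl((1+2/\vartheta)\tau m+O(\log\tau)\bigr)^2+O(\tau\log\tau).
	\end{equation*}
	Here $K_W$ depends only on $W$ and $\chi_1$, while $\varphi$ and $A$ enter only through $m$ and the error terms. We may thus take $b=K_W(1+2/\vartheta)^2m^2$.
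\end{proof}

\begin{lemma} \label{lemma:polynomial}
	Assume \eqref{eq:sandwich}. For every $z_0\in\Omega\setminus F$ there is $q\in\mathcal{P}$ such that
	\begin{equation*}
		\abs{q(z_0)}>1 \quad\text{and}\quad \sum_{j=1}^\infty\max\{\cD(\re q^j),0\}<\infty.
	\end{equation*}
\end{lemma}
\begin{proof}
	Join $z_0$ to infinity by a simple polygonal path in $\C\setminus\Sigma$. The complement of the path is connected, so there is a bounded, open, connected $N\supset\Sigma$ whose closure avoids the path. Then $z_0$ lies in the unbounded component of $\C\setminus\overline{N}$. By Runge's theorem, some $q\in\mathcal{P}$ satisfies
	\begin{equation*}
		r\coloneqq\max_{\overline{N}}\abs{q}<1<\abs{q(z_0)}.
	\end{equation*}
	Since $\abs{\nabla\re q^j}=j\abs{q}^{j-1}\abs{q'}$, Proposition~\ref{prop:local} gives $\cD(\re q^j)\leq Kj^2r^{2j-2}$ with $K$ independent of $j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:mainproof}

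\subsection*{Proof of (i)}

If $q$ is accepted, Theorem~\ref{thm:weyl} shows that
\begin{equation*}
	\sup_{j\geq 1}\int_Cj^2\abs{q}^{2j-2}\abs{q'}^2\,\di x<\infty.
\end{equation*}
The polynomial $q'$ has finitely many zeros, and $C$ is the closure of an open set. Therefore $\abs{q}\leq 1$ on $C$, which proves $C\subseteq\cR(\Lambda)$.

\subsection*{Proof of (ii)}

We use the following facts from potential theory \cite[Chapter~3]{Ransford}, where polar sets are the sets of zero logarithmic capacity.
\begin{enumerate}[(a)]
	\item Let $v$ be the upper limit of a sequence of subharmonic functions that is locally uniformly bounded above. Then the upper semicontinuous regularization $v^*$ is subharmonic, and $v^*=v$ outside a Borel polar set.
	\item A superharmonic function on a domain is either identically $+\infty$, or finite outside a Borel polar set.
	\item A countable union of Borel polar sets is polar.
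\end{enumerate}

The set $\mathcal{S}$ of complex $s$ for which $(\lambda_s,\mu_s)$ is admissible is open and convex, and $\mathcal{S}\cap\R=\mathcal{I}$. The map $\Lambda(s)=\Lambda(\lambda_s,\mu_s)$ is holomorphic on $\mathcal{S}$. Denote its deficit by $\cD_s$. By Theorem~\ref{thm:weyl}, $\cD_s\geq 0$ for all $s\in\mathcal{S}$.

At $s=0$ the material is homogeneous. The space $\cH$ lies between the spaces obtained by making all of $C$ rigid and by making all of $C$ a cavity. The variational principle therefore gives $\Lambda_C^\emptyset\geq\Lambda(0)\geq\Lambda_\emptyset^C$. Let $\mathcal{P}_0$ be the set of $q\in\mathcal{P}$ with $\sum_j\cD_0(\re q^j)<\infty$. Lemma~\ref{lemma:polynomial}, with $F=C$, shows that
\begin{equation} \label{eq:P0}
	\{\, z\in\Omega : \abs{q(z)}\leq 1 \text{ for all } q\in\mathcal{P}_0\,\}\subseteq C.
\end{equation}

Fix $q\in\mathcal{P}_0$, and put $\varphi_j=\re q^j$. The functions $s\mapsto\pi\tau^{-2}\Phi(\Lambda(s)_{\varphi_j})$ are subharmonic on $\mathcal{S}$ by Lemma~\ref{lemma:phi}(iii). For fixed $j$, they are locally uniformly bounded by \eqref{eq:uniform}. Let $v_j$ be their upper limit as $\tau\to\infty$. By (a),
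\begin{equation*}
	w_j(s) = \int_\Omega\abs{\nabla\varphi_j}^2\,\di x-v_j^*(s)
\end{equation*}
is superharmonic. It is non-negative, since $\cD_s\geq 0$ throughout $\mathcal{S}$. Moreover, $w_j(s)\leq\cD_s(\varphi_j)$ everywhere, with equality outside a Borel polar set.

The sum $\sum_jw_j$ is an increasing limit of superharmonic functions, and it is finite at $s=0$. By (b) and (c),
\begin{equation*}
	\sum_{j=1}^\infty\cD_s(\varphi_j) = \sum_{j=1}^\infty w_j(s)<\infty
\end{equation*}
outside a Borel polar set. Thus $q$ is accepted by $\Lambda(s)$ outside this set, and also at $s=0$. As $\mathcal{P}_0$ is countable, there is a single polar set $\mathcal{E}\subset\mathcal{I}\setminus\{0\}$ such that all $q\in\mathcal{P}_0$ are accepted for $s\in\mathcal{I}\setminus\mathcal{E}$. For these $s$, \eqref{eq:P0} gives $\cR(\Lambda(s))\subseteq C$. The opposite inclusion is (i). \qed

\section{Proof of Theorem~\ref{thm:mono}} \label{sec:monoproof}

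Assume that $\Lambda=\Lambda(\lambda,\mu)$ satisfies \eqref{eq:sandwich}, and let $z_0\in\Omega\setminus F$. Lemma~\ref{lemma:polynomial} provides an accepted polynomial $q$ with $\abs{q(z_0)}>1$, so $z_0\notin\cR(\Lambda)$. Together with Theorem~\ref{thm:main}(i), this gives $C\subseteq\cR(\Lambda)\subseteq F$. \qed

\end{document}
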